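\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\GL}{GL}

\title{A short proof for a family of scattered quadrinomials in $\F_{q^{2t}}[X]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Giannoni, Grimaldi, Longobardi and Timpanella gave sufficient conditions for the linearized quadrinomials $\psi_{m,h,s}\in\F_{q^{2t}}[X]$ to be scattered. We give a short, self-contained proof of their theorem. The two binomials that make up $\psi_{m,h,s}$ are adjoint to each other with respect to a symmetric bilinear form, so the quadrinomial can be treated much like a Lunardon--Polverino binomial. One argument covers every $h$ whose norm over $\F_{q^t}$ lies in $\F_q^*$. For these $h$ we also show that the resulting conditions are necessary.
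\end{abstract}

\noindent\textbf{Keywords:} Scattered polynomials; Linearized polynomials; Linear sets; MRD codes.

\section{Introduction}

Let $q$ be a prime power, let $n\geq 2$, and let $f=\sum_{i=0}^{n-1}a_iX^{q^i}$ be a linearized polynomial over $\F_{q^n}$. Its graph $U_f=\{(x,f(x)):x\in\F_{q^n}\}$ is an $\F_q$-subspace of $\F_{q^n}^2$, whose nonzero vectors define an \textit{$\F_q$-linear set} $L_f$ of $\PG(1,q^n)$. One calls $f$, $U_f$ and $L_f$ \textit{scattered} if, for $x,y\in\F_{q^n}^*$,
\[
\frac{f(x)}{x}=\frac{f(y)}{y}\quad\Longrightarrow\quad \frac{y}{x}\in\F_q .
\]
In that case $\langle X,f\rangle_{\F_{q^n}}$ is a maximum rank distance (MRD) code of minimum distance $n-1$, see \cite{Sheekey}. We write $\Tr_{q^n/q^d}$ and $\N_{q^n/q^d}$ for the trace and the norm from $\F_{q^n}$ to a subfield $\F_{q^d}$.

Three families of scattered polynomials have been studied at length. In each of them $\gcd(s,n)=1$.
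\begin{itemize}
\item[$(i)$] The monomials $X^{q^s}$, see \cite{BL}.
\item[$(ii)$] The Lunardon--Polverino binomials $X^{q^{s(n-1)}}+\delta X^{q^s}$ with $n\geq4$ and $\N_{q^n/q}(\delta)\neq0,1$, see \cite{LP,Sheekey}.
\item[$(iii)$] For $q$ odd, $n=2t\geq 6$ and suitable $m\in\F_{q^t}^*$, $h\in\F_{q^{2t}}^*$, the quadrinomials
\[
\psi_{m,h,s}=m\left(X^{q^s}-h^{1-q^{s(t+1)}}X^{q^{s(t+1)}}\right)+X^{q^{s(t-1)}}+h^{1-q^{s(2t-1)}}X^{q^{s(2t-1)}}.
\]
The case $m=1$, $\N_{q^{2t}/q^t}(h)=-1$ was developed in \cite{ZZ,BZZ,LZ,LMTZ,NSZ}, and the case $h\in\F_q^*$ in \cite{SZZ}.
\end{itemize}

Put $Z=\ker\Tr_{q^{2t}/q^t}$ and
\[
\mathscr P_s^+=\{w^{q^s+1}:w\in Z\},\qquad \mathscr P_s^-=\{w^{q^s-1}:w\in Z\}.
\]
Giannoni, Grimaldi, Longobardi and Timpanella extended the results on family $(iii)$ as follows.

\begin{theorem}[{\cite[Theorem 1.1]{GGLT}}]\label{main}
Let $q$ be odd, $t\geq3$, $1\leq s\leq 2t-1$, $\gcd(s,2t)=1$, $m\in\F_{q^t}^*$ and $h\in\F_{q^{2t}}$, and set $\varepsilon=\N_{q^{2t}/q^t}(h)$. Then $\psi_{m,h,s}$ is scattered in each of the following cases:
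\begin{itemize}
\item[$i)$] $t$ is even or $q\equiv1\pmod 4$, and moreover $\varepsilon=\pm1$ and $m\notin\mathscr P_s^+\cup\mathscr P_s^-$;
\item[$ii)$] $t$ is odd, $q\equiv3\pmod4$, and either
\begin{itemize}
\item[$(a)$] $\varepsilon=-1$ and $m\in\mathscr P_s^+$, or
\item[$(b)$] $\varepsilon=1$, $h^2\neq-1$ and $m\notin\mathscr P_s^+\cup\mathscr P_s^-$.
\end{itemize}
\end{itemize}
\end{theorem}

The proof in \cite{GGLT} relies on \cite{SZZ} when $h\in\F_{q^t}$. For the other $h$ it uses two decompositions and two auxiliary bases of $\F_{q^{2t}}$, adapted from \cite{LMTZ}, and then solves a linear system in several cases for each sign of $\varepsilon$. Our purpose is to give a short proof. We obtain all cases from one criterion, of which only the ``if'' part is needed.

\begin{theorem}\label{criterion}
Let $q,t,s,m$ be as in Theorem \ref{main}, and let $h\in\F_{q^{2t}}$ have norm $\varepsilon=\N_{q^{2t}/q^t}(h)\in\F_q^*$. Then $\psi_{m,h,s}$ is scattered if and only if
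\begin{equation}\label{conditions}
h\notin Z,\qquad m\notin\mathscr P_s^-,\qquad \varepsilon m\notin\mathscr P_s^+.
\end{equation}
\end{theorem}

The model is the familiar proof for a binomial $f$ of family $(ii)$. There one has $xf(y)-yf(x)=d-\delta d^{q^s}$ for a $2\times2$ determinant $d$, and the hypothesis on $\delta$ makes the right-hand side vanish only for $d=0$. We show in Lemma \ref{key} that $\psi_{m,h,s}$ satisfies the same identity, after a fixed $\F_{q^t}$-linear map is applied to the left-hand side.

The closest earlier work is by Giannoni \cite{Giannoni}. For an invertible semilinear map $P$ of $\F_{q^t}^2$ and $\xi\in\F_{q^{2t}}\setminus\F_{q^t}$, he determines when $W(\xi,P)=\{\xi z+Pz:z\in\F_{q^t}^2\}$ is scattered. This gives new families and recovers the case $t=3$ of Theorem \ref{main}. His proof already has the two steps used below: a determinant is forced to vanish, and then a scalar is compared with its Frobenius image. We know of no written deduction of Theorem \ref{main} from his criterion for general $t$, but one is possible, and we compare it with our proof in Section \ref{sec:equiv}. Our contribution is Lemma \ref{key}, which allows both steps to be carried out on the quadrinomial itself, with no normal form and no choice of basis.

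\medskip
\noindent\textbf{Outline.} Sections \ref{sec:prelim} and \ref{sec:proof} contain the entire proof of Theorem \ref{main} and use only elementary facts on finite fields. The other two sections are complements. Section \ref{sec:equiv} relates the quadrinomials to the subspaces $W(\xi,P)$, and Section \ref{sec:nec} proves the ``only if'' part of Theorem \ref{criterion}.

\section{Preliminary Results}\label{sec:prelim}

We keep the hypotheses of Theorem \ref{criterion} and write $\psi=\psi_{m,h,s}$ and $\sigma=q^s$. The automorphism $x\mapsto x^\sigma$ of $\F_{q^{2t}}$ has fixed field $\F_q$; its inverse is written $x\mapsto x^{\sigma^{-1}}$. Put $\bar x=x^{q^t}$, so that $Z=\{w:\bar w=-w\}$. As $s$ is odd, $\bar x=x^{\sigma^t}$. Let $g=h^{\sigma^{-1}}$. Since $\varepsilon\in\F_q$, we have
\begin{equation}\label{norm}
g\bar g=h\bar h=\varepsilon .
\end{equation}

Following \cite{LMTZ,GGLT}, we split $\psi$ into two binomials:
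\[
\psi(x)=mA(x)^\sigma+M(x),\qquad A(x)=x-\frac{g}{\bar h}\,\bar x,\qquad M(x)=\bar x^{\sigma^{-1}}+\frac hg\,x^{\sigma^{-1}}.
\]
By \eqref{norm}, $g/\bar h=h/\bar g$ and $\bar h/\bar g=g/h$. Hence
\begin{equation}\label{conj}
\overline{A(x)}=-\frac{\bar g}{h}\,A(x),\qquad \overline{M(x)}=\frac gh\,M(x).
\end{equation}
Adding $\bar gA(x)=\bar gx-h\bar x$ and $hM(x)^\sigma=h\bar x+h^\sigma x$ gives
\begin{equation}\label{inverse}
\bar gA(x)+hM(x)^\sigma=\kappa x,\qquad\text{where }\kappa=\bar g+h^\sigma .
\end{equation}

The first lemma is a variant of \cite[Proposition 3.2]{LMTZ} and \cite[Proposition 2.3]{GGLT}.

\begin{lemma}\label{kappa}
One has $\kappa=0$ if and only if $h\in Z$.
\end{lemma}

\begin{proof}
Note that $\kappa^\sigma=\bar h+h^{\sigma^2}$. If $\bar h=\pm h$, then $h^2=\pm\varepsilon\in\F_q$, so $h\in\F_{q^2}$ and $\kappa^\sigma=\bar h+h$. Thus it suffices to show that $\kappa=0$ implies $\bar h=\pm h$. If $\kappa=0$, then $x\mapsto x^{\sigma^2}$ interchanges $h$ and $-\bar h$. For $t$ odd this gives $h=h^{\sigma^{2t}}=-\bar h$. For $t$ even it gives $\bar h=h^{\sigma^t}\in\{h,-\bar h\}$, so $\bar h=h$.
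\end{proof}

Define the $\F_{q^t}$-linear map
\[
\pi:\F_{q^{2t}}\longrightarrow Z,\qquad \pi(z)=\frac zh-\frac{\bar z}{\bar h}.
\]
The point of the next lemma is that the two binomials $A^\sigma$ and $M$ are adjoint with respect to the symmetric form $(x,y)\mapsto\pi(xy)$, in the sense that $\pi(xA(y)^\sigma)=\pi(yM(x))^\sigma$.

\begin{lemma}\label{key}
For $x,y\in\F_{q^{2t}}$ put $d=\bigl(A(x)M(y)-A(y)M(x)\bigr)/h$. Then $d\in Z$ and
\[
\pi\bigl(x\psi(y)-y\psi(x)\bigr)=d-md^\sigma .
\]
\end{lemma}

\begin{proof}
Let $\beta(x,y)=A(x)M(y)/h$, so that $d=\beta(x,y)-\beta(y,x)$. By \eqref{conj},
\begin{align*}
\pi\bigl(xM(y)\bigr)&=\Bigl(x-\frac{g}{\bar h}\,\bar x\Bigr)\frac{M(y)}{h}=\beta(x,y),\\
\pi\bigl(xA(y)^\sigma\bigr)&=\Bigl(\frac xh+\frac{\bar x}{h^\sigma}\Bigr)A(y)^\sigma=\beta(y,x)^\sigma .
\end{align*}
The first line shows that $d\in Z$. The two lines together give $\pi(x\psi(y))=\beta(x,y)+m\beta(y,x)^\sigma$. Now exchange $x$ and $y$ and subtract.
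\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Conditions (\ref{conditions}) are sufficient}\label{sec:suff}

Assume \eqref{conditions}, and let $x,y\in\F_{q^{2t}}^*$ satisfy $\psi(x)/x=\psi(y)/y$. By Lemma \ref{kappa}, $\kappa\neq0$, so this common value equals $\kappa w/\varepsilon$ for some $w\in\F_{q^{2t}}$. Put $(u,v)=(A(x),M(x))$. This pair is nonzero by \eqref{inverse}.

Lemma \ref{key} gives $d=md^\sigma$ with $d\in Z$. If $d\neq0$, then $m=(1/d)^{\sigma-1}\in\mathscr P_s^-$, which is excluded. So $d=0$, that is,
\[
(A(y),M(y))=(\lambda u,\lambda v)\qquad\text{for some }\lambda\in\F_{q^{2t}}.
\]

By \eqref{inverse}, the equation $\varepsilon\psi(x)=w\kappa x$ reads $\varepsilon(mu^\sigma+v)=w(\bar gu+hv^\sigma)$, or equivalently
\begin{equation}\label{eigen}
\bar g\,(gv-wu)=w(gv)^\sigma-\varepsilon m\,u^\sigma .
\end{equation}
The equation for $y$ is the same, with the left-hand side multiplied by $\lambda$ and the right-hand side by $\lambda^\sigma$. Suppose that $\lambda^\sigma\neq\lambda$. Then both sides of \eqref{eigen} vanish. Thus $gv=wu$, which forces $u\neq0$, and $\varepsilon m=w^{\sigma+1}$. But $w=gv/u$ satisfies $\bar w=-w$ by \eqref{conj}, so $\varepsilon m\in\mathscr P_s^+$, which is excluded.

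Hence $\lambda\in\F_q$, and \eqref{inverse} gives $y=\lambda x$. Therefore $\psi$ is scattered. \qed

\subsection{The cases of Theorem \ref{main}}\label{sec:cases}

It remains to check that the hypotheses of Theorem \ref{main} imply \eqref{conditions}.

Suppose that $h\in Z$. Then $h\notin\F_{q^t}$ and $h^2=-\varepsilon\in\{1,-1\}$. So $h^2=-1$, $\varepsilon=1$, and $-1$ is a nonsquare in $\F_{q^t}$. The last property means that $t$ is odd and $q\equiv3\pmod4$. This leaves only case $ii)(b)$, where $h^2=-1$ is excluded. Hence $h\notin Z$.

We turn to the two conditions on $m$. In case $ii)(b)$ they are assumed.

In case $i)$ there is $a\in\F_{q^t}$ with $a^{\sigma+1}=-1$: take $a\in\F_{q^2}$ with $a^{q+1}=-1$ if $t$ is even, and $a\in\F_q$ with $a^2=-1$ otherwise. Since $aZ=Z$, we get $-\mathscr P_s^+=\mathscr P_s^+$, and both conditions follow.

In case $ii)(a)$ write $m=w^{\sigma+1}$ with $0\neq w\in Z$. The elements of $Z$ are the $aw$ with $a\in\F_{q^t}$. If $m=(aw)^{\sigma-1}$, then $w=\pm a^{(\sigma-1)/2}\in\F_{q^t}$. If $-m=(aw)^{\sigma+1}$, then $-1=a^{\sigma+1}$ is a square in $\F_{q^t}$. Neither is possible, so \eqref{conditions} holds. This proves Theorem \ref{main}. \qed

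\section{Equivalence with known subspaces}\label{sec:equiv}

Assume $h\notin Z$. The $\F_{q^t}$-subspaces
\[
S_1=\{u\in\F_{q^{2t}}:\bar u=-\bar gu/h\},\qquad S_2=\{v\in\F_{q^{2t}}:\bar v=gv/h\}
\]
have at most $q^t$ elements each. By \eqref{conj}, \eqref{inverse} and Lemma \ref{kappa}, the map
\begin{equation}\label{bijection}
\F_{q^{2t}}\longrightarrow S_1\times S_2,\qquad x\longmapsto(A(x),M(x))
\end{equation}
is injective. It is therefore bijective, and $|S_1|=|S_2|=q^t$.

Choose nonzero $u_0\in S_1$ and $v_0\in S_2$, and write $A(x)=au_0$, $M(x)=bv_0$ with $a,b\in\F_{q^t}$. Then
\[
\Bigl(\frac{\kappa x}{\bar gu_0},\frac{\psi(x)}{v_0}\Bigr)=(a,b)+\rho\,(\mu b^\sigma,a^\sigma),\qquad
\rho=\frac{mu_0^\sigma}{v_0},\quad \mu=\frac{(gv_0/u_0)^{\sigma+1}}{\varepsilon m}.
\]
Here $\mu\in\F_{q^t}^*$ because $gv_0/u_0\in Z$, and $\rho\notin\F_{q^t}$ because $\bar\rho/\rho=-\bar g/h^\sigma\neq1$. So $U_\psi$ is $\GL(2,q^{2t})$-equivalent to $W(1/\rho,P)$ with $P(a,b)=(\mu b^\sigma,a^\sigma)$. In particular, Theorem \ref{criterion} gives no scattered subspace beyond those of \cite{Giannoni}.

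This also shows what a proof of Theorem \ref{main} through \cite[Theorem 1.1]{Giannoni} involves. It still uses \eqref{conj}, \eqref{inverse}, Lemma \ref{kappa} and Subsection \ref{sec:cases}. In addition it needs the normal form above, the proof of the criterion for $W(\xi,P)$, and a translation of the conditions on $(\xi,P)$ into conditions on $(m,h)$. Lemma \ref{key} and Subsection \ref{sec:suff} replace these three stages.

\section{Necessary conditions}\label{sec:nec}

We now show that none of the conditions in \eqref{conditions} can be dropped. Special cases are \cite[Proposition 2.4]{SZZ} and \cite[Proposition 3.3 and Theorem 6.1]{GGLT}. As in \cite{Giannoni}, we use Chevalley's theorem \cite[Chapter 6]{LN}: a homogeneous polynomial over $\F_q$ of degree $k\geq1$ in more than $k$ variables has a nontrivial zero. Applying it to a Pfaffian, as we do, is a standard device for spaces of alternating forms.

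\begin{proof}[Proof of Theorem \ref{criterion}]
Sufficiency was proved in Subsection \ref{sec:suff}. Suppose that \eqref{conditions} fails.

\smallskip
\noindent\textbf{Case 1:} $h\in Z$. Then $\kappa=0$, so $\ker A\subseteq\ker\psi$ by \eqref{inverse}. By \eqref{conj} the image of $A$ has at most $q^t$ elements. Thus $\psi$ has at least $q^t$ roots and is not scattered.

\smallskip
\noindent\textbf{Case 2:} $h\notin Z$ and $\varepsilon m=w^{\sigma+1}$ with $w\in Z$. For each $u\in S_1$, the element $v=wu/g$ lies in $S_2$ and makes both sides of \eqref{eigen} vanish. Since \eqref{bijection} is bijective, $\varepsilon\psi(x)=w\kappa x$ has at least $q^t$ solutions, and $\psi$ is not scattered.

\smallskip
\noindent\textbf{Case 3:} $m=w^{\sigma-1}$ with $w\in Z$. The $\F_q$-linear map $d\mapsto d-md^\sigma$ of $Z$ vanishes at $1/w$, so it is not onto, whereas $\pi$ maps onto $Z$. By Lemma \ref{key}, all values of
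\[
B(x,y)=x\psi(y)-y\psi(x)
\]
therefore lie in one $\F_q$-hyperplane $H$ of $\F_{q^{2t}}$. Suppose that $\psi$ is scattered. For each $x\neq0$ the map $y\mapsto B(x,y)$ has kernel $\F_qx$, so its image is $H$. Consequently, for every nonzero $\F_q$-linear functional $\ell$ on $H$, the alternating form $\ell\circ B$ is nondegenerate. Its Pfaffian is then a homogeneous polynomial of degree $t$ in the $2t-1$ coordinates of $\ell$ with no nontrivial zero. This contradicts Chevalley's theorem.
\end{proof}

\begin{remark}
It is conjectured in \cite[Conjecture 6.3]{GGLT} that the hypotheses of Theorem \ref{main} are necessary. For fixed $s$, the coefficients of $\psi_{m,h,s}$ determine $h$ exactly up to a factor in $\F_q^*$, so the conjecture should be read up to such factors. They multiply $\varepsilon$ by a square of $\F_q^*$.

Even in this form, it fails for $q\equiv1\pmod4$. Let $\varepsilon$ be a nonsquare of $\F_q$, so that no rescaling of $h$ gives norm $\pm1$. At most two of the $q^t+1$ elements of norm $\varepsilon$ lie in $Z$. Moreover, \eqref{conditions} excludes at most
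\[
\frac{q^t-1}{q-1}+\frac{q^t-1}{2}<q^t-1
\]
values of $m\in\F_{q^t}^*$. Every remaining pair $(m,h)$ gives a scattered polynomial.
\end{remark}

Our argument needs \eqref{norm}, and so it leaves the following part of that conjecture undecided.

\begin{question}
Can $\psi_{m,h,s}$, with $m\in\F_{q^t}^*$, be scattered when $\N_{q^{2t}/q^t}(h)\notin\F_q$?
\end{question}

\end{document}
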